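# LIMIT OF QUADRANGULATIONS WITH ARBITRARY RANDOM EDGE LENGTHS

Claude

*Autonomous unpublished manuscript*

Let $q_n$ be a uniform rooted quadrangulation with $n$ faces, whose edges receive i.i.d. lengths with an arbitrary law $\mu$ on $[0,\infty)$. We show that $q_n$, normalized by $n^{1/4}$, converges to a positive multiple of the Brownian map for the Gromov–Hausdorff topology if and only if $\mu(\{0\})<1/3$ and $\mu((x,\infty))=o(x^{-4})$. For the Gromov–Prokhorov topology no condition on the tail is needed. When $\mu(\{0\})\ge 1/3$, typical distances are at most logarithmic. The same results hold for pointed quadrangulations. Convergence of the distances was previously known for lengths bounded away from $0$ and $\infty$.

**1. Introduction.** A planar map is a finite connected graph drawn on the sphere without crossings, considered up to orientation-preserving homeomorphisms. It is a quadrangulation when every face is bordered by four edge-sides. Such a map is bipartite, and with $n$ faces it has $2n$ edges and $n+2$ vertices. A map is rooted when an oriented edge is marked, and pointed when a vertex is marked.

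Chassaing and Schaeffer [6] showed that the radius of a random quadrangulation has order $n^{1/4}$. Marckert and Mokkadem [18] introduced the Brownian map and proved that normalized quadrangulations converge to it. Their topology compares the trees that encode the maps, and the convergence of the distance between two points was left open. Le Gall [15] and Miermont [20] later proved the convergence for the Gromov–Hausdorff topology.

The convergence theorem of [18] also covers quadrangulations with i.i.d. positive edge lengths having a moment of order $5+\delta$ (Theorem 3.34 there), and Remark 3.35 of that paper points to the exponent $4$ as a threshold. For the distance itself, the first result is that of Curien and Le Gall [11], who treat triangulations with lengths in a compact subset of $(0,\infty)$ and expect that this hypothesis can be relaxed. Lehéricy [17] proved the corresponding theorem for quadrangulations and general maps, under the same hypothesis. For simple triangulations, lengths bounded away from $0$ with an exponential tail are treated in [2]; see also [21]. To our knowledge, [17] is the best result available for quadrangulations.

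The aim of this paper is to treat every law $\mu$ on $[0,\infty)$. We prove that the distance between two typical vertices is always asymptotic to $c(\mu)$ times their graph distance, with $c(\mu)<\infty$. We then determine exactly when $c(\mu)>0$, and exactly when the approximation is uniform. The value $1/3$ that appears is the threshold for bond percolation on random quadrangulations [3, 19], and we settle the critical case as well. The tail condition is the one found by Janson and Marckert [13] for discrete snakes.

We use the theorems of Le Gall, Miermont and Lehéricy, together with a percolation estimate of Curien and Richier [12]. Several ideas come from first-passage percolation on $\mathbb Z^d$:

- Kesten's bound on the number of edges of a geodesic [14], which we obtain by sprinkling as in [1];
- detours around long edges, as in Cox and Durrett [8];
- truncation of the lengths, as in Cox and Kesten [9].

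At the critical point we use a variant of the percolation explorations of [3, 12], based on Budd's peeling process [5]. The logarithmic bound it gives is the analogue of that of [7].

*Models.* The map $q_n$ is uniform in the set $\overrightarrow{\mathcal Q}_n$ of rooted quadrangulations with $n$ faces. We write $V_n$ for its vertex set, $d$ for the graph distance, and $\Delta_n$ for the diameter. Given $q_n$, the lengths $(L_e)$ are i.i.d. with law $\mu$, and $\bar\mu(x)=\mu((x,\infty))$. Paths are always self-avoiding, and are often identified with their sets of edges. For a set $\gamma$ of edges, $|\gamma|$ is its cardinality and $L(\gamma)=\sum_{e\in\gamma}L_e$. We set
$$T(x,y)=\min\{L(\gamma):\gamma\text{ is a path from }x\text{ to }y\}.$$
When $(V_n,T)$ is regarded as a metric space, vertices at distance $0$ are identified. Given the map and the lengths, $X$ and $Y$ are two independent uniform vertices. The two models of [18] are discussed in Remark 3.7.

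The letter $C$ denotes constants that do not depend on $n$. We write $o_P(a_n)$ for a variable whose ratio to $a_n$ goes to $0$ in probability.

*Contents.* Section 2 collects combinatorial facts. The known theorems that we use and the main results are stated in Section 3. Section 4 deals with edges of length zero, first below the threshold and then at and above it. Section 5 deals with long edges and completes the proofs. Section 6 concludes, and two proofs are postponed to the Appendix.

**2. Combinatorics of quadrangulations.**

2.1. *Quadrangulations with a boundary.* A quadrangulation with a boundary is a planar map with a distinguished outer face, of degree $2\ell$, whose other faces have degree four. The boundary need not be simple. The map is rooted at a corner of the outer face, and $\ell$ is its half-perimeter. For $\ell=0$, it is reduced to a vertex.

Let $N(m,\ell)$ be the number of these maps with $m$ inner faces; each has $m+\ell+1$ vertices. The following formulas are classical (see [4, 10]), the first being valid for $\ell\ge1$:
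$$N^\bullet(m,\ell):=(m+\ell+1)N(m,\ell)=3^m\binom{2\ell}{\ell}\frac{\ell}{2m+\ell}\binom{2m+\ell}{m},\tag{2.1}$$
$$W_\ell:=\sum_{m\ge0}N(m,\ell)12^{-m}=\frac{2^{\ell+1}(2\ell)!}{\ell!\,(\ell+2)!}.\tag{2.2}$$
In particular,
$$N_n:=\#\overrightarrow{\mathcal Q}_n=N(n-1,2)\sim 2\pi^{-1/2}\,12^n n^{-5/2}.\tag{2.3}$$
Set
$$\nu_k=8^{-k-1}W_k=\frac{1}{4^{k+1}(k+1)(k+2)}\binom{2k}{k}.$$
Then $\nu_k\le1/8$, so that $W_k\le8^k$. Moreover $k^{5/2}\nu_k$ has a positive limit. The generating function of the Catalan numbers gives $\sum_k(k+2)\nu_k=1/2$ and, after one integration, $\sum_k\nu_k=1/6$. Hence
$$\sum_{k\ge0}\nu_k=\frac16,\qquad\sum_{k\ge0}(2k+1)\nu_k=\frac12,\qquad\sum_{k\ge0}(2k+2)\nu_k=\frac23.\tag{2.4}$$

2.2. *Leaves.* A leaf is a vertex of degree $1$, and the edge incident to it is called pendant.

LEMMA 2.1. (i) *An edge of a quadrangulation having the same face on both sides is pendant.*

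(ii) *For $n$ large, $q_n$ has at least $n/6$ leaves with probability at least $1/7$.*

PROOF. (i) The contour of the face consists of the two sides of the edge and of two closed walks of total length $2$. Both walks have even length, so one of them is empty.

(ii) Take an element of $\overrightarrow{\mathcal Q}_{n-1}$, double its root edge, and attach a pendant edge to the root vertex inside the new face. Root the result at the new edge, oriented away from the leaf. This is an injection into $\overrightarrow{\mathcal Q}_n$. By invariance under rerooting, the mean number of leaves of $q_n$ is thus at least $4nN_{n-1}/N_n\sim n/3$. Since there are at most $n+2$ leaves, the claim follows. □

2.3. *Detours and cuts.* Two distinct edges are called *neighbors* if they are incident to a common face. An edge has at most six neighbors. An *animal* is a nonempty set of edges that is connected for this relation. Walking around a spanning tree shows that
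$$\#\{\text{animals with }s\text{ edges containing a given edge}\}\le36^{s-1}.\tag{2.5}$$
For a set $H$ of edges, $\partial H$ is the set of edges outside $H$ with a neighbor in $H$. Thus $|\partial H|\le6|H|$.

LEMMA 2.2. *Let $\gamma$ be a path from $x$ to $y$. If some path from $x$ to $y$ avoids $H$, then there is a path from $x$ to $y$ contained in $(\gamma\setminus H)\cup\partial H$.*

PROOF. Assume $x\ne y$, and add sets of edges modulo $2$. For a set $\mathcal F$ of faces, let $\operatorname{bd}\mathcal F$ be the set of edges having a face of $\mathcal F$ on exactly one side. Let $\gamma'$ be a path from $x$ to $y$ that avoids $H$. All degrees in $\gamma+\gamma'$ are even, so by planarity $\gamma+\gamma'=\operatorname{bd}\mathcal F$ for some $\mathcal F$.

Let $\mathcal F'$ consist of the faces of $\mathcal F$ incident to an edge of $H$. Then $\operatorname{bd}\mathcal F'\subset H\cup\partial H$. An edge of $H$ belongs to $\operatorname{bd}\mathcal F'$ iff it belongs to $\operatorname{bd}\mathcal F$, that is, iff it belongs to $\gamma$. Therefore $\gamma+\operatorname{bd}\mathcal F'\subset(\gamma\setminus H)\cup\partial H$. The only vertices of odd degree in this set are $x$ and $y$, so it contains a path joining them. □

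A *cut* is an inclusion-minimal set of edges whose removal disconnects $X$ from $Y$. The next lemma is proved in the Appendix.

LEMMA 2.3. *There is a constant $C$ such that, for all $n,s\ge1$, the mean number of cuts of $q_n$ with $s$ edges is at most $C8^s$.*

**3. The time constant and main results.**

3.1. *Known results.* Let $(\mathbf M_\infty,D,\mathrm{vol})$ be the Brownian map, with its usual metric multiplied by $(8/9)^{1/4}$. It is a.s. compact and connected, and the probability measure $\mathrm{vol}$ has full support and no atom. Let $\mathrm{vol}_n$ be the uniform law on $V_n$.

THEOREM 3.1 ([15, 20]; see [16] for the measures). *The space $(V_n,n^{-1/4}d,\mathrm{vol}_n)$ converges weakly to $(\mathbf M_\infty,D,\mathrm{vol})$ for the Gromov–Hausdorff–Prokhorov topology.*

We use three consequences.

- (a) The sequence $n^{-1/4}\Delta_n$ is tight.
- (b) $n^{-1/4}d(X,Y)$ converges weakly to an a.s. positive variable.
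- (c) For $\varepsilon,\eta>0$, there is $k$ such that, for $n$ large, $k$ independent uniform vertices are $\varepsilon n^{1/4}$-dense in $(V_n,d)$ with probability at least $1-\eta$.

THEOREM 3.2 ([17], Theorem 1). *If $\mu$ is supported by a compact subset of $(0,\infty)$, there is a constant $c\in(0,\infty)$ such that $\max_{x,y}|T(x,y)-c\,d(x,y)|=o_P(n^{1/4})$.*

The critical Boltzmann quadrangulation is the random rooted quadrangulation whose law is proportional to $12^{-\#\text{faces}}$.

THEOREM 3.3 ([12], Proposition 1). *Consider bond percolation with parameter $p\in(0,1/3)$ on the critical Boltzmann quadrangulation, conditioned on the root edge being open. There are $a,C>0$ such that, for all $k$, the cluster of the root edge has more than $k$ vertices with probability at most $Ce^{-ak}$.*

The result of [12] concerns general Boltzmann maps below their threshold, which equals $1/3$ for quadrangulations [3, 10]. It is written there for even cluster sizes. Odd sizes follow by inserting an open pendant edge as in Lemma 2.1(ii), which changes probabilities by a constant factor.

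3.2. *Main results.*

THEOREM 3.4. *For every law $\mu$ on $[0,\infty)$, there is a constant $c=c(\mu)\in[0,\infty)$ with the following properties.*

(i) $T(X,Y)=c\,d(X,Y)+o_P(n^{1/4})$.

(ii) *$c>0$ if and only if $\mu(\{0\})<1/3$. If $\mu(\{0\})\ge1/3$, the sequence $(T(X,Y)/\log n)_{n\ge2}$ is tight.*

(iii) *One has $\max_{x,y\in V_n}|T(x,y)-c\,d(x,y)|=o_P(n^{1/4})$ if and only if*
$$\lim_{x\to\infty}x^4\bar\mu(x)=0.\tag{3.1}$$

THEOREM 3.5. *For every $\mu$,*
$$(V_n,n^{-1/4}T,\mathrm{vol}_n)\xrightarrow[n]{weakly}(\mathbf M_\infty,c(\mu)D,\mathrm{vol})$$
*for the Gromov–Prokhorov topology, the limit being a point when $c(\mu)=0$. Under (3.1), the convergence holds for the Gromov–Hausdorff–Prokhorov topology. If (3.1) fails, $(V_n,n^{-1/4}T)$ does not converge, for the Gromov–Hausdorff topology, to any a.s. connected compact space.*

*In particular, $(V_n,n^{-1/4}T)$ converges for the Gromov–Hausdorff topology to a positive multiple of the Brownian map if and only if $\mu(\{0\})<1/3$ and (3.1) holds.*

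Under a much weaker condition than (3.1), the leaves are the only obstruction to uniformity. Let $w(x)$ be the length of the edge incident to $x$ if $x$ is a leaf, and let $w(x)=0$ otherwise.

THEOREM 3.6. *If $x^2\bar\mu(x)\to0$ as $x\to\infty$, then*
$$\max_{x\ne y}\,|T(x,y)-c(\mu)d(x,y)-w(x)-w(y)|=o_P(n^{1/4}).$$

REMARK 3.7. These theorems also hold for the two models of [18]. The law $\mathbb P^n_D$ gives each rooted quadrangulation a weight proportional to the inverse of its root degree. The sum of these inverses over the $4n$ oriented edges of a map is always $n+2$. Hence the underlying unrooted map has the same law as that of $q_n$. By Proposition 4.7 and Lemma 4.19 of [18], the uniform law $\mathbb P^n_U$ on pointed quadrangulations is at total variation distance $o(1)$ from the image of $\mathbb P^n_D$.

**4. Edges of length zero.**

4.1. *Below the threshold.*

PROPOSITION 4.1. *Assume $\mu(\{0\})<1/3$. There is a constant $B$ such that, with probability $1-O(n^{-2})$, every path $\gamma$ of $q_n$ satisfies*
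$$|\gamma|\le B\sum_{e\in\gamma}(L_e\wedge1)+B\log n.\tag{4.1}$$

PROOF. Choose $\delta\in(0,1]$ such that $p_0=\mu([0,\delta])<1/3$, and $p\in(p_0,1/3)$. Open every edge with $L_e\le\delta$, and open each other edge independently with probability $\sigma=(p-p_0)/(1-p_0)$. Given $q_n$, this is bond percolation with parameter $p$.

For $\beta>0$, call a path with $k$ edges *cheap* if at most $\beta k$ of its edges are longer than $\delta$. Let $A_k$ be the event that some cheap path with $k$ edges starts with the root edge. On $A_k$, select such a path as a function of the map and the lengths. It is open with conditional probability at least $\sigma^{\beta k}$, and in that case the cluster of the root edge has more than $k$ vertices.

By (2.3), the Boltzmann quadrangulation has $n$ faces with probability at least $C^{-1}n^{-5/2}$, and it is then uniform. Theorem 3.3 therefore gives
$$\sigma^{\beta k}\,\mathbb P(A_k)\le Cn^{5/2}e^{-ak}.$$
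Fix $\beta>0$ such that $\sigma^\beta\ge e^{-a/2}$, and set $k_0=12a^{-1}\log n$. By invariance under rerooting, the probability that $q_n$ contains a cheap path with at least $k_0$ edges is at most
$$4n\sum_{k\ge k_0}Cn^{5/2}e^{-ak/2}=O(n^{-2}).$$
Outside this event, each path satisfies $|\gamma|<k_0$ or $\sum_{e\in\gamma}(L_e\wedge1)\ge\delta\beta|\gamma|$. □

4.2. *At and above the threshold.* Let $\tau(x,y)$ be the least number of edges of positive length on a path from $x$ to $y$.

PROPOSITION 4.2. *If $\mu(\{0\})\ge1/3$, there is a constant $C$ such that $\mathbb P(\max_{x,y}\tau(x,y)>C\log n)\to0$.*

By monotonicity, we may assume $\mu(\{0\})=1/3$. Call an edge open if its length is $0$. We explore $q_n$ from its root vertex $\rho$ toward an independent uniform vertex $v$. The exploration is divided into stages. Each stage increases the value of $\tau(\rho,\cdot)$ on the boundary of the unexplored part by at most $2$, and we shall see that there are only $O(\log n)$ stages.

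*Coins.* Attach to each edge an infinite sequence of coins. Given $(q_n,v)$, all coins are independent and equal to $1$ with probability $1/3$. An edge is open iff its first coin is $1$. Each time an edge is examined, we read its first unread coin, and the edge is deleted as soon as a $0$ is read. Two facts follow:

- given $(q_n,v)$, the successive coins that are read are i.i.d.;
- an edge on which a $1$ is read is open.

*Description of the exploration.* The current state is a quadrangulation with a boundary $u$. It is a submap of $q_n$ containing $v$, and its inner faces are faces of $q_n$. Initially $u=q_n$, the outer face is the face to the right of the root edge, and the root corner is at $\rho$.

List the sides of the boundary of $u$ in contour order, starting from the root corner. The first $b$ sides are called *black* and the last $f$ sides are called *free*. A stage starts with $b=f=\ell_0$, where $\ell_0\ge1$ is the current half-perimeter.

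A step examines the last side, which ends at the root corner, and reads a coin of its edge $e$. The step is recorded by a letter.

- $\mathsf O$: the coin is $1$. The root corner moves back by one side, and this side becomes black. We add $(1,-1)$ to $(b,f)$.
- $\mathsf F$: the coin is $0$, and the other side of $e$ lies on an inner face. We delete $e$, and root at the corner that absorbs the former root corner. The examined side is replaced by three free sides, and we add $(0,2)$.
- $\mathsf R_k$ or $\mathsf R'_k$: the coin is $0$, and both sides of $e$ lie on the outer face. Deleting $e$ leaves two components, each of which we root at the corner where $e$ was attached. We keep the component containing $v$ and discard the other, whose half-perimeter is denoted by $k$.
  - If the discarded component contains the root vertex of $u$, the letter is $\mathsf R_k$. The last side and the first $2k+1$ sides disappear, and we add $(-2k-1,-1)$.
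  - Otherwise the letter is $\mathsf R'_k$. The last $2k+2$ sides disappear, and we add $(0,-2k-2)$.

The stage ends as soon as $(b,f)$ leaves the open square $(0,2\ell_0)^2$. This takes finitely many steps, since each step deletes an edge or increases $b$. At the last step $b$ or $f$ may become negative, but $b+f$ is always the perimeter of $u$. If $b+f>0$, a new stage starts. If $b+f=0$, then $u=\{v\}$ and the exploration stops. Let $J$ be the number of stages.

LEMMA 4.3. $\tau(\rho,v)\le2J+2$.

PROOF. We show by induction that $\tau(\rho,\cdot)\le2j$ on the boundary of $u$ at the start of stage $j$. This is clear for $j=1$.

While stage $j$ lasts, all endpoints of black sides satisfy $\tau(\rho,\cdot)\le2j$. Indeed, a side becomes black only when its edge is open and shares a vertex with a black side. New vertices reach the boundary only at steps $\mathsf F$. They then lie on a face of $q_n$ containing the root vertex of $u$, which is an endpoint of a black side. They are thus within two edges of it, and satisfy $\tau(\rho,\cdot)\le2j+2$. This completes the induction.

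Finally, $v$ is on the boundary at the end of stage $J$. □

Define a law $\pi$ on letters by
$$\pi(\mathsf O)=\frac13,\qquad\pi(\mathsf F)=\frac49,\qquad\pi(\mathsf R_k)=\pi(\mathsf R'_k)=\frac23\nu_k.$$
By (2.4), $\pi$ is a probability. For a word $h$, let $\pi(h)$ be the product of the probabilities of its letters. A word determines the successive values of $(b,f)$, and hence the ends of the stages.

LEMMA 4.4. *For every word $h$, the exploration begins with $h$ with probability at most $Cn^{5/2}\pi(h)$.*

PROOF. Suppose that $h$ has $t$ letters, among which $o$ letters $\mathsf O$ and $\varphi$ letters $\mathsf F$. Let $k_1,\dots,k_r$ be the indices of the other letters. After these steps, the half-perimeter is
$$\ell=2+\varphi-\sum_{i}(k_i+1).$$
The word prescribes the values of the first $t$ coins that are read. These values have conditional probability $(1/3)^o(2/3)^{t-o}$ given $(q_n,v)$.

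We now count the maps that produce $h$ with these coins, for some $v$. Every step can be undone once the discarded component, if any, is known. Such a map is therefore determined by the $r$ discarded components and the final state $u$. These have $n-1-\varphi$ inner faces in total. By (2.2) and $W_\ell\le8^\ell$, the number of such maps is at most
$$12^{n-1-\varphi}\,W_\ell\prod_iW_{k_i}\le64\cdot12^{n-1}\Big(\frac23\Big)^{\varphi}\prod_i\nu_{k_i}.$$
Multiply by the probability of the coins, divide by $N_n$, and use (2.3). □

The next lemma is where the value $1/3$ is used. Its proof is in the Appendix.

LEMMA 4.5. *There is $\theta>0$ with the following property. Let $\ell\ge1$, and let $(b,f)$ start from $(\ell,\ell)$ and be driven by i.i.d. letters with law $\pi$. Then, with probability at least $\theta$, one has $b+f\le0$ at the exit time from $(0,2\ell)^2$.*

PROOF OF PROPOSITION 4.2. The event $\{J>j\}$ is the disjoint union of the events that the exploration begins with $h$, where $h$ ranges over the words that consist of exactly $j$ stages and keep the perimeter positive. The sum of $\pi(h)$ over these words is the probability that i.i.d. letters keep $b+f$ positive during $j$ stages. By Lemma 4.5 and the Markov property, it is at most $(1-\theta)^j$.

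Lemmas 4.3 and 4.4 now give
$$\mathbb P\Big(\max_x\tau(\rho,x)>2j+2\Big)\le(n+2)\,\mathbb P(J>j)\le Cn^{7/2}(1-\theta)^j.$$
Take for $j$ a large multiple of $\log n$, and use the triangle inequality. □

**5. Long edges and convergence.**

5.1. *Truncated lengths.* For $M\ge1$, let $T_M$ be the distance associated with the lengths $L_e\wedge M$.

PROPOSITION 5.1. *Assume $\mu(\{0\})<1/3$, and let $B$ be as in Proposition 4.1. For every $M\ge1$, there is $c_M\in[1/B,\infty)$ such that*
$$\max_{x,y}|T_M(x,y)-c_Md(x,y)|=o_P(n^{1/4}).$$

PROOF. Let $T_{M,\varepsilon}$ be associated with the lengths $(L_e\wedge M)+\varepsilon$, and let $c_{M,\varepsilon}$ be its constant in Theorem 3.2. On the event of Proposition 4.1, a $T_M$-geodesic from $x$ to $y$ has at most $BT_M(x,y)+B\log n$ edges. Since $T_M\le Md$, on this event we have
$$0\le T_{M,\varepsilon}-T_M\le\varepsilon B(Md+\log n),\qquad d\le BT_M+B\log n.\tag{5.1}$$
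With (b), the first bound gives $|c_{M,\varepsilon}-c_{M,\varepsilon'}|\le BM\max(\varepsilon,\varepsilon')$. Thus $c_{M,\varepsilon}$ has a finite limit $c_M$ as $\varepsilon\to0$. The uniform approximation follows from the first bound and (a). The second bound and (b) give $c_M\ge1/B$. □

5.2. *Distance between typical vertices.* If $\mu(\{0\})=1$ there is nothing to prove, so we exclude this case. Let $K\ge1$ be large enough that
$$\bar\mu(K)\le\bar\mu(0)/72.\tag{5.2}$$
Call an edge *heavy* if $L_e>K$. A *heavy component* is a maximal animal made of heavy edges.

Let $E_K$ be the event that some path without heavy edges joins $X$ to $Y$. If $E_K$ fails, some cut consists of heavy edges. Lemma 2.3 thus gives, uniformly in $n$,
$$\mathbb P(E_K^c)\le\sum_{s\ge1}C\,(8\bar\mu(K))^s\le C\bar\mu(K),\tag{5.3}$$
where $C$ does not depend on $K$.

If $H$ is a union of heavy components, then $\partial H$ contains no heavy edge. By Lemma 2.2, for every such $H$ and every path $\gamma$ from $X$ to $Y$,
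$$T(X,Y)\le L(\gamma\setminus H)+6K|H|\qquad\text{on }E_K.\tag{5.4}$$

LEMMA 5.2. $\displaystyle\lim_{A\to\infty}\sup_n\mathbb P\big(T(X,Y)>A\,\tau(X,Y)\big)=0$.

PROOF. Condition on $q_n$, $X$, $Y$ and the set of edges of length zero, and fix a path $\gamma$ realizing $\tau(X,Y)$. By (5.2), the edges of positive length are then heavy independently, with probability at most $1/72$.

Let $H$ be the union of the heavy components that meet $\gamma$. By (2.5), the conditional mean of $|H|$ is at most
$$\tau(X,Y)\sum_{s\ge1}s\,36^{s-1}72^{-s}\le\tau(X,Y).$$
Moreover, $L(\gamma\setminus H)\le K\tau(X,Y)$. By (5.3), (5.4) and Markov's inequality, for every $\eta>0$,
$$\mathbb P\big(T(X,Y)>K(1+6/\eta)\,\tau(X,Y)\big)\le C\bar\mu(K)+\eta.$$
Take $K$ large and $\eta$ small. □

To identify the constant, we apply (5.4) to a $T_M$-geodesic. This path depends on the lengths, but the dependence has a favorable sign.

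Given $(q_n,X,Y)$, fix an order on the paths from $X$ to $Y$. For $M\ge K$, let $\gamma_M$ be the first path realizing $T_M(X,Y)$. Let $H_M$ be the union of the heavy components that meet $\gamma_M$ and contain an edge longer than $M$.

LEMMA 5.3. $\mathbb E\big(|H_M|\bigm|q_n,X,Y\big)\le12\,\bar\mu(M)\,\mathbb E\big(|\gamma_M|\bigm|q_n,X,Y\big)$.

PROOF. All probabilities are conditional on $(q_n,X,Y)$. For an animal $S$, let $A_S=\{\gamma_M\cap S\ne\varnothing\}$. Let $A'_S$ be the event that all edges of $S$ are heavy and at least one is longer than $M$. The event $A'_S$ depends only on $(L_e)_{e\in S}$ and is increasing in these variables. Also,
$$\mathbb P(A'_S)\le|S|\,\bar\mu(M)\,\bar\mu(K)^{|S|-1}.$$

When the lengths outside $S$ are fixed, $A_S$ is decreasing in $(L_e)_{e\in S}$. Indeed, suppose that $\gamma_M$ meets $S$, and lower the lengths in $S$. The truncated length of this path does not increase, while those of the paths avoiding $S$ do not change. Hence none of the latter can become the first minimizer.

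We apply Harris' inequality given the lengths outside $S$, and then average. This gives
$$\mathbb P(A_S\cap A'_S)\le\mathbb P(A'_S)\,\mathbb P(A_S)\le\mathbb P(A'_S)\sum_{e\in S}\mathbb P(e\in\gamma_M).$$
Each component $S$ of $H_M$ satisfies $A_S\cap A'_S$. By (2.5),
$$\mathbb E|H_M|\le\sum_S|S|\,\mathbb P(A_S\cap A'_S)\le\bar\mu(M)\sum_e\mathbb P(e\in\gamma_M)\sum_{s\ge1}s^2(36\bar\mu(K))^{s-1}.$$
The last sum is at most $\sum_{s\ge1}s^22^{1-s}=12$. □

PROOF OF THEOREM 3.4(i) AND (ii). If $\mu(\{0\})\ge1/3$, Lemma 5.2 and Proposition 4.2 show that $T(X,Y)/\log n$ is tight. Thus (i) holds with $c=0$.

Assume now $\mu(\{0\})<1/3$. Since $\tau\le d$, Lemma 5.2 and (a) show that $n^{-1/4}T(X,Y)$ is tight. The distances $T_M$ increase with $M$ and are bounded by $T$. By (b), the constants $c_M$ are therefore nondecreasing and bounded. Set
$$c=\lim_{M\to\infty}c_M\in[1/B,\infty).$$

No edge of $\gamma_M\setminus H_M$ is longer than $M$. Hence (5.4) gives
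$$0\le T(X,Y)-T_M(X,Y)\le6K|H_M|\qquad\text{on }E_K.$$
Fix $A>0$, and let $G=\{\Delta_n\le An^{1/4}\}$. This event depends only on $q_n$. By Proposition 4.1 and the trivial bound $|\gamma_M|\le2n$,
$$\mathbb E(|\gamma_M|\mathbf 1_G)\le B\,\mathbb E(T_M(X,Y)\mathbf 1_G)+B\log n+O(n^{-1}).$$
On $G$, we have $n^{-1/4}T_M\le MA$. Proposition 5.1 and bounded convergence then show that the right-hand side is at most $(BcA+o(1))n^{1/4}$.

By (5.3), Lemma 5.3 and Markov's inequality, for every $\varepsilon>0$,
$$\begin{aligned}&\limsup_n\mathbb P\big(T(X,Y)-T_M(X,Y)>\varepsilon n^{1/4}\big)\\&\qquad\le C\bar\mu(K)+\sup_n\mathbb P(\Delta_n>An^{1/4})+\frac{72KBcA}{\varepsilon}\,\bar\mu(M).\end{aligned}$$
Let $M\to\infty$, and then $K,A\to\infty$. The left-hand side thus goes to $0$ as $M\to\infty$. Together with Proposition 5.1, (a) and $c_M\to c$, this proves (i). We have seen that $c>0$, which completes (ii). □

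5.3. *Uniform convergence.* If $x$ is a leaf, let $x^\circ$ be the vertex adjacent to it; otherwise let $x^\circ=x$. The vertex $x^\circ$ is never a leaf, and
$$T(x,y)=w(x)+T(x^\circ,y^\circ)+w(y)\qquad\text{for }x\ne y.\tag{5.5}$$

LEMMA 5.4. *Assume $x^2\bar\mu(x)\to0$, so that $\mu$ has a finite mean $\bar m$. For every $\varepsilon>0$, with probability going to $1$, all vertices $x,y$ that are not leaves satisfy*
$$T(x,y)\le7\bar m\,d(x,y)+24\varepsilon n^{1/4}.$$

PROOF. Set $t=\varepsilon n^{1/4}$. The probability that two neighboring edges are both longer than $t$ is at most $6n\bar\mu(t)^2$, which goes to $0$.

For each pair $x,y$ as in the statement, fix a geodesic $\Gamma$ for $d$, chosen as a function of $q_n$. Set $F_{xy}=\Gamma\cup\partial\Gamma$, so that $|F_{xy}|\le7d(x,y)$. No edge of $\Gamma$ is pendant. By Lemma 2.1(i), each edge of $\Gamma$ can thus be replaced by the three other sides of an incident face. We do this for the edges longer than $t$. If no two neighbors are longer than $t$, we obtain a walk from $x$ to $y$ in $F_{xy}$ whose edges all have length at most $t$. It contains a path, and so
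$$T(x,y)\le\sum_{e\in F_{xy}}(L_e\wedge t).$$

Let $Z=L_e\wedge t$ and $\lambda=(\log n)/(8t)$. The hypothesis gives $\mathbb EZ^2=O(\log n)$. Since $e^z\le1+z+z^2e^z$ for $z\ge0$,
$$\log\mathbb Ee^{\lambda Z}\le\lambda\bar m+\lambda^2n^{1/8}\,\mathbb EZ^2=\lambda\bar m+O(n^{-3/8}\log^3n).$$
By (a), we may condition on a map $q_n$ with $\Delta_n\le n^{1/4}\log n$. Then, uniformly in $x$ and $y$,
$$\mathbb P\Big(\sum_{e\in F_{xy}}(L_e\wedge t)>\bar m|F_{xy}|+24t\Bigm|q_n\Big)\le e^{-24\lambda t+o(1)}=(1+o(1))\,n^{-3}.$$
There are at most $(n+2)^2$ pairs, and a union bound concludes. □

PROOF OF THEOREM 3.6. Fix $\varepsilon,\eta>0$, and let $X_1,\dots,X_k$ be uniform vertices as in (c). Given the map and $X_i$, the variable $w(X_i)$ is either $0$ or $\mu$-distributed, so it is tight. By Theorem 3.4(i),
$$\max_{i,j}|T(X_i^\circ,X_j^\circ)-c\,d(X_i,X_j)|=o_P(n^{1/4}).$$
Suppose that the $X_i$ are $\varepsilon n^{1/4}$-dense and that the bound of Lemma 5.4 holds. Approximate $x$ and $y$ by two of the $X_i$. The triangle inequality gives
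$$\max_{x,y}|T(x^\circ,y^\circ)-c\,d(x,y)|\le(14\bar m+48+2c)\,\varepsilon n^{1/4}+o_P(n^{1/4}).$$
Since $\varepsilon$ and $\eta$ are arbitrary, the result follows from (5.5). □

PROOF OF THEOREM 3.4(iii). Under (3.1), for every $\varepsilon>0$,
$$\mathbb P\Big(\max_eL_e>\varepsilon n^{1/4}\Big)\le2n\,\bar\mu(\varepsilon n^{1/4})\longrightarrow0.$$
Hence $\max_xw(x)=o_P(n^{1/4})$, and Theorem 3.6 gives the uniform approximation.

If (3.1) fails, there are $\alpha>0$ and $x_j\to\infty$ such that $\bar\mu(x_j)\ge\alpha x_j^{-4}$. For $n=\lfloor x_j^4\rfloor$, we have $\bar\mu(n^{1/4})\ge\alpha/(n+1)$. By Lemma 2.1(ii), along this subsequence,
$$\liminf\mathbb P\big(\text{some leaf }x\text{ has }w(x)>n^{1/4}\big)\ge\tfrac17(1-e^{-\alpha/6})>0.\tag{5.6}$$
For such a leaf, $T(x,x^\circ)>n^{1/4}$ while $d(x,x^\circ)=1$. □

PROOF OF THEOREM 3.5. Gromov–Prokhorov convergence is equivalent to the weak convergence of the matrices of distances between finitely many independent sampled points. It therefore follows from Theorems 3.1 and 3.4(i). Under (3.1), Theorem 3.4(iii) shows that the Gromov–Hausdorff–Prokhorov distance between $(V_n,n^{-1/4}T,\mathrm{vol}_n)$ and $(V_n,cn^{-1/4}d,\mathrm{vol}_n)$ goes to $0$ in probability.

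Suppose that (3.1) fails. On the event in (5.6), the space $(V_n,n^{-1/4}T)$ has a point at distance at least $1$ from all the others. A correspondence of distortion less than $1$ with another space would split that space into two nonempty sets at positive distance. Hence $(V_n,n^{-1/4}T)$ is then at Gromov–Hausdorff distance at least $1/2$ from every connected compact space. By (5.6), it has no a.s. connected weak limit.

The last assertion follows from these facts and Theorem 3.4(ii). □

**6. Conclusion.** The two conditions of Theorem 3.5 play separate roles. The atom of $\mu$ at $0$ decides whether the limit is degenerate, and the tail of $\mu$ decides only the topology of the convergence.

This is visible on the two functionals studied in Section 5 of [18]. The profile, that is, the empirical law of $n^{-1/4}T(X,\cdot)$, converges for every $\mu$ to the profile of $(\mathbf M_\infty,c(\mu)D,\mathrm{vol})$ seen from a uniform point. Under (3.1), the normalized radius converges as well.

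We have not computed $c(\mu)$, and we have not treated infinite lengths. We expect Theorem 3.4(i) to hold for a law on $[0,\infty]$, on the event $T(X,Y)<\infty$, as soon as $\mu([0,\infty))>1/3$. Our proof does not give this, since it needs $\bar\mu(M)\to0$.

## APPENDIX

**A.1. Proof of Lemma 2.3.** For $j\ge1$, we have $\binom ji\le2^jj^{-1/2}$. Hence (2.1) gives
$$N^\bullet(m,\ell)\le12^m8^\ell\,\ell\,(2m+\ell)^{-3/2}\le12^m16^\ell(m+1)^{-3/2}.\tag{A.1}$$
The last bound also holds for $\ell=0$, with the convention $N^\bullet(m,0)=\mathbf 1_{m=0}$.

Let $S$ be a cut with $s$ edges. By minimality, removing $S$ leaves exactly two components $u_1\ni X$ and $u_2\ni Y$. By planar duality, $S$ corresponds to a simple cycle of the dual map, which visits $s\le n$ distinct faces. Each of these faces has two sides in $S$, and two sides on the boundaries of $u_1$ and $u_2$. Thus $u_1$ and $u_2$ are quadrangulations with a boundary, whose half-perimeters and numbers of inner faces satisfy
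$$\ell_1+\ell_2=s,\qquad m_1+m_2=n-s.$$

Choose an edge of $S$, and root $u_1$ and $u_2$ at the corners where it is attached. Starting from this edge, follow the dual cycle with $u_1$ on the left, and record how many sides of each face lie on $u_1$. This gives a word in $\{0,1,2\}^s$, which determines $\ell_1$ and $\ell_2$. The word and the pointed maps $(u_1,X)$ and $(u_2,Y)$ determine $(q_n,X,Y,S)$, up to at most $4n$ choices for the root edge.

By (A.1), the number of these quadruples is at most
$$4n\,3^s\,16^s\,12^{n-s}\sum_{m=0}^{n-s}\frac1{(m+1)^{3/2}(n-s-m+1)^{3/2}}\le\frac{Cn\,4^s\,12^n}{(n-s+1)^{3/2}}.$$
We have $n-s+1\ge n/(s+1)$. Dividing by $(n+2)^2N_n$ and using (2.3), we find that the mean number of cuts with $s$ edges is at most $C4^s(s+1)^{3/2}\le C'8^s$. □

**A.2. Proof of Lemma 4.5.** By (2.4), the mean increments of $b$ and of $b+f$ under $\pi$ are
$$\frac13-\frac23\sum_k(2k+1)\nu_k=0\qquad\text{and}\qquad\frac89-\frac43\sum_k(2k+2)\nu_k=0.$$
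Thus the increment $\xi$ of either coordinate is centered, and satisfies $\mathbb P(|\xi|>x)\le Cx^{-3/2}$. It follows that
$$\mathbb P(|\xi|>\ell)\le C\ell^{-3/2},\qquad|\mathbb E\,\xi\mathbf 1_{|\xi|\le\ell}|\le C\ell^{-1/2},\qquad\mathbb E\,\xi^2\mathbf 1_{|\xi|\le\ell}\le C\ell^{1/2}.$$

Let $\zeta$ be the exit time from $(0,2\ell)^2$, and let $t=\lfloor\varepsilon\ell^{3/2}\rfloor$. With probability at least $1-C\varepsilon$, none of the first $t$ increments exceeds $\ell$ in absolute value. For $\varepsilon$ small, the truncated increments have total drift at most $\ell/2$ up to time $t$. By Kolmogorov's inequality, their centered partial sums reach $\ell/2$ in absolute value by time $t$ with probability at most $C\varepsilon$.

We can therefore fix $\varepsilon>0$, independent of $\ell$, such that $\mathbb P(\zeta>t)\ge1/2$. In particular,
$$\mathbb E\zeta\ge(t+1)/2\ge\varepsilon\ell^{3/2}/2.$$

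Before time $\zeta$, we have $b+f<4\ell$. A letter $\mathsf R'_k$ with $k\ge2\ell$ then makes $b+f$ negative and causes the exit. These letters have total probability at least $\kappa\ell^{-3/2}$, for some absolute constant $\kappa>0$. Summing over the time at which such a letter occurs, we get
$$\mathbb P(b+f\le0\text{ at time }\zeta)\ge\kappa\ell^{-3/2}\sum_{i\ge0}\mathbb P(\zeta>i)=\kappa\ell^{-3/2}\,\mathbb E\zeta\ge\kappa\varepsilon/2.\qquad\square$$
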